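\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Superconcentration of maximal flows for general distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal flow through a cylinder in $\Z^d$, $d\ge3$, with base of side $n$ and height $H\ge h_0n$ has variance at most $C(1+n^{d-1}/\log H)$. The capacities may have any distribution with $2+\log$ moments for which the edges of positive capacity are supercritical. This answers a question of Dembin and Garban \cite{DG}, who treated capacities taking two values. For $d=3$ the bound holds whenever $H\ge n^{9/10}$, and so covers the cube. For continuous distributions we deduce that the minimal cut is chaotic.
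\end{abstract}

\section{Introduction}

\subsection{Background}
Give the edges of $\Z^d$ independent nonnegative capacities $(t_e)$ with common law $\mu$, and write $t(\gamma)=\sum_{e\in\gamma}t_e$. Let $B_n=\{1,\dots,n\}^{d-1}$. For integers $a<b$, an \emph{$[a,b]$-cut} is a set of vertices $S$ with
\[
B_n\times(-\infty,a]\subset S\subset B_n\times(-\infty,b-1].
\]
Its boundary $\partial S$ consists of the edges of $B_n\times\Z$ with exactly one endpoint in $S$. We study
\begin{equation}\label{eq:def}
\Phi_n[a,b]=\min_{S\text{ an }[a,b]\text{-cut}}t(\partial S),\qquad \Phi(n,H)=\Phi_n[0,H].
\end{equation}
By the max-flow min-cut theorem, $\Phi(n,H)$ is the largest flow from the bottom of $B_n\times[0,H]$ to its top. It is also, up to a factor, the energy of a domain wall in the ground state of the Ising ferromagnet with couplings $t_e$. H. Kesten \cite{Kes} proposed this model as a higher-dimensional first-passage percolation. Laws of large numbers on the scale $n^{d-1}$ were proved by him, by Y. Zhang \cite{Zha}, and by R. Rossignol and M. Th\'eret \cite{RT}.

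The variance bound suggested by the Efron-Stein inequality is of order $n^{d-1}$, and one speaks of \emph{superconcentration} when the variance is of smaller order. For $d=2$, minimal cuts are geodesics in the dual lattice. There I. Benjamini, G. Kalai and O. Schramm \cite{BKS} gained a logarithmic factor for two-valued weights. M. Bena\"im and R. Rossignol \cite{BR} did so for a class of continuous laws, and M. Damron, J. Hanson and P. Sosoe \cite{DHS} for general laws. All three proofs average the passage time over translates, so that no single edge has much influence.

For $d\ge3$, the direct bound on the cost of translating a surface by one step is $n^{d-2}$. This is at least as large as the fluctuations one wants to control. B. Dembin and C. Garban \cite{DG} overcame the difficulty for laws supported on two points $0<a<b$, proving
\[
\Var\Phi(n,H)\le C\frac{n^{d-1}}{\log n}\quad\text{for }H\ge h_0n,
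\]
with $h_0=h_0(a,b,d)$ large. To our knowledge this is the best previous result. Their proof uses Talagrand's inequality for two-point measures, and uses repeatedly that capacity and area are comparable. They ask for an extension to general distributions \cite[Open question~3]{DG}, and suggest that \cite{BR,DHS} should be relevant. They also point out that chaos would be more meaningful for continuous laws, where the minimal cut is unique.

\subsection{Main result}
Our hypotheses are
\begin{equation}\label{eq:mom}
\int x^2(\log x)_+\,\mu(\mathrm dx)<\infty
\end{equation}
and
\begin{equation}\label{eq:perc}
\mu(\{0\})<1-p_c(d),
\end{equation}
where $p_c(d)$ is the bond percolation threshold of $\Z^d$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and assume \eqref{eq:mom} and \eqref{eq:perc}. There are constants $C$ and $h_0$, depending on $\mu$ and $d$, such that for all $n\ge2$ and $H\ge h_0n$,
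\[
\Var\Phi(n,H)\le C\left(1+\frac{n^{d-1}}{\log H}\right).
\]
If $d=3$, the same bound holds for all $H\ge n^{9/10}$.
\end{thm}

\begin{cor}\label{cor:chaos}
Suppose in addition that $\mu$ has no atoms. Let $\Gamma$ be the boundary of the minimal cut, and $\Gamma^\epsilon$ the same object after each capacity is resampled independently with probability $\epsilon$. Let $n\to\infty$, with $H$ as in Theorem~\ref{thm:main}, $\log H\le n^{d-1}$ and $\epsilon\log H\to\infty$. Then
\[
\E|\Gamma\cap\Gamma^\epsilon|=o(n^{d-1}).
\]
\end{cor}

Each of $\Gamma$ and $\Gamma^\epsilon$ has at least $n^{d-1}$ edges, so the two surfaces are almost disjoint.

\begin{remark}
Condition \eqref{eq:perc} is the condition under which the limiting flow per unit area is positive; see \cite{RT,Zha}. Theorem~\ref{thm:main} goes beyond \cite{DG} even for two-valued laws. It allows every aspect ratio when $d=3$, and it replaces $\log n$ by $\log H$.
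\end{remark}

\begin{remark}
We do not treat $H<h_0n$ when $d\ge4$, or domains other than straight cylinders. We prove no matching lower bound.
\end{remark}

The main tool is the idea of \cite{DHS}. Each capacity is written as a monotone function of infinitely many fair bits, and the two-point log-Sobolev inequality is applied to these bits. The price is a logarithmic penalty for small capacities on the minimizer, which is paid with lattice animals. It then remains to show that influences are small. As in \cite{DG}, we do this by proving that they are nearly invariant under vertical shifts and by ruling out vertical cliffs. In place of the penalization scheme of \cite{DG} we use the fact that $\E\Phi(n,H)$ is convex in $H$. This gives a criterion that involves only the mean flow, and it is what allows us to reach the cube.

\subsection{Outline of the paper}
Section~\ref{sec:ent} adapts the entropy bound of \cite{DHS} to cuts. In Section~\ref{sec:geo} we bound the area and height of a minimal cut. Section~\ref{sec:mean} studies how the mean flow depends on $H$ and $n$, and Section~\ref{sec:inf} turns these estimates into a bound on influences. The main results are proved in Section~\ref{sec:proof}.

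\subsection{Notation and preliminary results}
We assume $d\ge3$, \eqref{eq:mom} and \eqref{eq:perc} throughout. Constants $c,C>0$ depend only on $\mu$ and $d$ and may change from line to line; bold constants are fixed. The constant $n_0=n_0(\mu,d)$ is enlarged finitely many times. We write
\[
N=n^{d-1},\qquad \Phi=\Phi(n,H),\qquad g_n(H)=\E\Phi(n,H),
\]
and $\mathcal E$ for the edge set of $B_n\times[0,H]$. A flat cut bounds $\Phi$ by a sum of $N$ capacities, so
\begin{equation}\label{eq:flat}
g_n(H)\le N\E t_e,\qquad \|\Phi\|_2\le CN.
\end{equation}

Distances are in the sup norm. The position of an edge is its midpoint, and its \emph{height} is the last coordinate of that point. Two edges are \emph{adjacent} if they are sides of one unit square, in which case their distance is at most $1$. Connectedness of edge sets refers to this relation. In a graph of maximal degree $D$, at most $(\mathrm eD)^k$ connected sets of size $k$ contain a given point.

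We quote five results. For a function $V$ of independent fair bits, $\Delta_iV$ is its value with bit $i$ set to $1$ minus its value with bit $i$ set to $0$. Also $\Ent X=\E X\log X-\E X\log\E X$.

\begin{thm}[Bonami \cite{Bon}, Gross \cite{Gro}]\label{thm:lsi}
If $V\in L^2$ is a function of countably many independent fair bits, then $\Ent(V^2)\le\frac12\sum_i\E(\Delta_iV)^2$ and $\Var V\le\frac14\sum_i\E(\Delta_iV)^2$.
\end{thm}

\begin{thm}[Falik-Samorodnitsky \cite{FS}; see \cite{BR,DHS}]\label{thm:fs}
If $X\in L^2$ is nonconstant and $X-\E X=\sum_kV_k$ is a martingale difference decomposition, then
\[
\Var X\,\log\frac{\Var X}{\sum_k(\E|V_k|)^2}\le\sum_k\Ent(V_k^2).
\]
\end{thm}

\begin{thm}[Boucheron-Lugosi-Massart \cite{BLM}]\label{thm:blm}
Let $W\ge0$ be an integrable function of finitely many independent variables $X=(X_i)$, and let $W^{(i)}$ be its value after $X_i$ is resampled. If $\sum_i\E[(W^{(i)}-W)_+^2\mid X]\le v$ almost surely, then $\log\E\mathrm e^{\lambda(\E W-W)}\le\lambda^2v$ for all $\lambda>0$.
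\end{thm}

\begin{thm}[Pisztora \cite{Pis}, with \cite{GM}]\label{thm:pis}
Consider bond percolation with parameter $p>p_c(d)$ inside a cube of side $10\ell$. With probability at least $1-C\mathrm e^{-c\ell}$, some open cluster meets all faces of the cube and contains every open path in the cube of diameter at least $\ell$. Here $c,C$ depend on $p$ and $d$.
\end{thm}

\begin{thm}[Bollob\'as-Leader \cite{BL}]\label{thm:iso}
For $A\subset B_n$, at least $c\min\{|A|,N-|A|\}^{(d-2)/(d-1)}$ edges join $A$ to $B_n\setminus A$.
\end{thm}

\subsection{Proof sketch}
\noindent{\bf Step 1.} Entropy. Let $I_e$ be the expected absolute change in $\Phi$ when $t_e$ is resampled. The Bernoulli encoding and a lattice animal bound give
\[
\Var\Phi\,\log\frac{\Var\Phi}{\sum_eI_e^2}\le C(N+\log H).
\]
For $H$ polynomial in $n$, it is therefore enough to prove $\sum_eI_e^2\le CNn^{-\kappa}$ for some $\kappa>0$.

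\medskip\noindent{\bf Step 2.} Shifts. Raising the top of the cylinder by one level decreases $\Phi$ by a nonnegative amount, whose mean is $\delta_n(H)=g_n(H)-g_n(H+1)$. Because this amount has a sign, the vector $(I_e)$ differs from its vertical shift by about $\delta_n(H)$ in $\ell^2$. By convexity, $\delta_n(H)$ is at most of order $(g_n(H/2)-g_n(H))/H$, and we show that this is much smaller than $\sqrt N$.

\medskip\noindent{\bf Step 3.} Cliffs. We may now average $(I_e)$ over vertical shifts. The average is small except in a few columns, along which the cut would run vertically. A reflection argument shows that thin cylinders avoiding these columns already account for almost all of the flow. Little of the cut is left for the exceptional columns.

\section{Entropy}\label{sec:ent}

\subsection{Bernoulli encoding}
Let $(\omega_{e,i})_{i\ge1}$ be independent fair bits, and let $Q(u)=\inf\{x:\mu([0,x])\ge u\}$. Following \cite{DHS}, we realize the capacities as
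\[
t_e=Q(U_e),\qquad U_e=\sum_{i\ge1}2^{-i}\omega_{e,i}.
\]
Fix $e$. Let $A$ be the minimum of $t(\partial S\setminus\{e\})$ over $[0,H]$-cuts with $e\in\partial S$, and $B$ the minimum of $t(\partial S)$ over the other $[0,H]$-cuts, with $\min\emptyset=\infty$. Put $D_e=(B-A)_+$. Then
\begin{equation}\label{eq:De}
\Phi=\min\{A,B\}+\min\{t_e,D_e\},
\end{equation}
and $A,B,D_e$ do not depend on $t_e$. If $t_e<D_e$, then $e$ is in the boundary of every minimal cut. If $e$ is in the boundary of some minimal cut, then $t_e\le D_e$.

Let $\Phi^{(e)}$ be the flow after $U_e$ is resampled, and define the \emph{influence} $I_e=\E|\Phi-\Phi^{(e)}|$. It vanishes for $e\notin\mathcal E$. For nondecreasing integrable $f$ and independent uniform $U,U'$, one has $\E|f(U)-f(U')|=2\E f(U)(2U-1)$. Also $(\Phi^{(e)}-\Phi)_+\le t_e'\mathbf 1_{\{t_e<D_e\}}$, where $t_e'$ is the new capacity. Hence
\begin{equation}\label{eq:I}
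I_e=2\E[\Phi\,(2U_e-1)],\qquad I_e\le2\,\E t_e\,\P(t_e<D_e).
\end{equation}

\subsection{Bound on discrete derivatives}
The next lemma is the one-edge estimate of \cite{DHS}, written in terms of $U_e$.

\begin{lma}\label{lem:one}
For $D\in[0,\infty]$, let $f(u)=\min\{Q(u),D\}$, viewed as a function of the bits of a uniform variable $U$. Then
\[
\sum_{i\ge1}\E(\Delta_if)^2\le C\,\E\big[\log(1/U)\mathbf 1_{\{Q(U)<D\}}\big].
\]
\end{lma}
\begin{proof}
Let $p=\P(Q(U)<D)$. The expectation on the right is $\int_0^p\log(1/u)\,\mathrm du=p(1+\log(1/p))$. Since $(y-x)^2\le y^2-x^2$ for $0\le x\le y$, for $s=2^{-i}$ we have
\begin{equation}\label{eq:tel}
\E(\Delta_if)^2\le2\int_0^{1-s}(f(u+s)-f(u))^2\,\mathrm du\le2\int_{1-s}^1f(u)^2\,\mathrm du.
\end{equation}
The sum over $i$ is thus at most $C\E[Q(U)^2Z]$, where $Z=\log(1/(1-U))$. Either $Q(U)^2\le\mathrm e^{Z/2}$ or $Z\le4\log Q(U)$, so this expectation is finite by \eqref{eq:mom}. This settles the case $p\ge1/2$.

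If $p<1/2$, then $0\le f\le D\le Q(1/2)$, and $f$ is constant on $(p,1)$. The two bounds in \eqref{eq:tel} give $\E(\Delta_if)^2\le2Q(1/2)^2\min\{p,2^{-i}\}$. The sum of these terms is at most $Cp(1+\log(1/p))$.
\end{proof}

\begin{prop}\label{prop:ent}
Let $\mathcal W=\E\sum_{e\in\mathcal E}\log(1/U_e)\mathbf 1_{\{t_e<D_e\}}$. Then $\Var\Phi\le C\mathcal W$ and, if $\Phi$ is nonconstant,
\[
\Var\Phi\,\log\frac{\Var\Phi}{\sum_eI_e^2}\le C\mathcal W.
\]
\end{prop}
\begin{proof}
By \eqref{eq:De} and Lemma~\ref{lem:one}, $\sum_{e,i}\E(\Delta_{e,i}\Phi)^2\le C\mathcal W$. The first claim follows from Theorem~\ref{thm:lsi}.

Enumerate $\mathcal E$ as $e_1,e_2,\dots$, let $\mathcal F_k=\sigma(U_{e_1},\dots,U_{e_k})$, and put $V_k=\E[\Phi-\Phi^{(e_k)}\mid\mathcal F_k]$. These are the martingale differences of $\Phi$, and $\E|V_k|\le I_{e_k}$. For $e=e_j$, the operator $\Delta_{e,i}$ annihilates $V_k$ when $k<j$, and it commutes with conditioning on $\mathcal F_k$ when $k\ge j$. So the variables $(\Delta_{e,i}V_k)_k$ are orthogonal and sum to $\Delta_{e,i}\Phi$. Theorem~\ref{thm:lsi} gives
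\[
\sum_k\Ent(V_k^2)\le\frac12\sum_{e,i}\E(\Delta_{e,i}\Phi)^2\le C\mathcal W.
\]
Now apply Theorem~\ref{thm:fs}.
\end{proof}

\section{The geometry of minimal cuts}\label{sec:geo}

\subsection{Comparing area and capacity}
Zhang \cite{Zha} used a renormalization to bound the total area of a minimal cut under \eqref{eq:perc}. We need a version that applies to pieces of the cut.

\begin{prop}\label{prop:cut}
There are constants $\eta>0$ and $R\in\mathbb N$ such that the following holds for $n\ge n_0$ and $H\ge1$. One can choose a minimal $[0,H]$-cut $S$ with connected boundary $\Gamma=\partial S$, and a random variable $K\ge0$ with
\begin{equation}\label{eq:K}
\P(K\ge k)\le C|\mathcal E|\mathrm e^{-ck}\quad\text{for all }k>0,
\end{equation}
such that every $\gamma\subset\Gamma$ whose connected components all have more than $K$ edges satisfies
\begin{equation}\label{eq:area}
\eta|\gamma|\le t\big(\{e\in\Gamma:\operatorname{dist}(e,\gamma)\le R\}\big).
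\end{equation}
\end{prop}
\begin{proof}
Call an edge open if its capacity is positive. The constants $\ell\ge2$ and $\eta_0>0$ will be chosen below, and we take $n_0>10\ell$. For $x\in B_n\times\Z$, let $\Lambda(x)$ be the cube $x+[-5\ell,5\ell]^d$, moved horizontally as little as possible so as to lie in $B_n\times\Z$. Call $x$ \emph{good} if $\Lambda(x)$ has a cluster $G(x)$ as in Theorem~\ref{thm:pis} and has no edge with capacity in $(0,\eta_0)$. Otherwise call $x$ bad.

\medskip\noindent\emph{Choice of the cut.} Start from any minimal cut $S_0$. Call $x$ \emph{quiet} if it is good and $\Lambda(x)$ contains no open edge of $\partial S_0$. Then $G(x)$ lies entirely inside or entirely outside $S_0$, and we label $x$ ``in'' or ``out'' accordingly.

Neighboring quiet vertices $x,y$ have the same label. Indeed, $G(x)$ contains a path of diameter at least $\ell$ within $\Lambda(x)\cap\Lambda(y)$, and this path belongs to $G(y)$. Since $G(x)$ meets the top and bottom of $\Lambda(x)$, quiet vertices of height at most $0$ are labelled in, and those of height at least $H$ are labelled out.

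Consider the open clusters of $B_n\times\Z$ that have diameter less than $2\ell$ and consist of quiet vertices. Move each of them to the side given by its label. The result is a $[0,H]$-cut $S_1$ whose boundary has the same open edges as $\partial S_0$.

Suppose that all vertices within distance $2\ell$ of $x$ are quiet. Then $x$ lies on the side of $S_1$ given by its label: either its cluster has just been assigned to that side, or its cluster has diameter at least $2\ell$ and so $x\in G(x)$. It follows that every edge of $\partial S_1$ is within distance $3\ell$ of a vertex that is not quiet.

Next keep only the component of $S_1$ containing the bottom, and add to it every component of its complement except the one containing the top. This gives a cut $S$ such that $S$ and its complement are connected and $\Gamma=\partial S\subset\partial S_1$. By minimality, $\Gamma$ contains all open edges of $\partial S_0$. With $R=13\ell$, we conclude:
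\begin{equation}\label{eq:near}
\begin{gathered}
\text{each edge of $\Gamma$ is within distance $3\ell$ of a bad vertex, or}\\
\text{within distance $R$ of an edge of $\Gamma$ of capacity at least $\eta_0$.}
\end{gathered}
\end{equation}

Connectedness of $\Gamma$ follows from a standard parity argument \cite{Tim}. Suppose $\Gamma$ splits into nonempty parts $\Gamma_1,\Gamma_2$ with no unit square meeting both. Then every unit square has an even number of edges in $\Gamma_1$, and hence so does every cycle of $B_n\times\Z$. But an edge of $\Gamma_1$ and an edge of $\Gamma_2$ can be joined into a cycle by a path in $S$ and a path in its complement. That cycle has exactly one edge in $\Gamma_1$, a contradiction.

\medskip\noindent\emph{Proof of \eqref{eq:area}.} Partition $\mathbb R^d$ into the blocks $\ell z+[0,\ell)^d$, $z\in\Z^d$, and call two blocks adjacent if their closures meet. A block is \emph{dirty} if it is within distance $3\ell$ of a bad vertex. By Theorem~\ref{thm:pis}, the probability $q$ of this is as small as we wish if we choose $\ell$ large and then $\eta_0$ small.

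The range of dependence between blocks, measured in blocks, does not depend on $\ell$. So among $j$ given blocks, at least half are dirty with probability at most $2^jq^{c_dj}$, where $c_d>0$ depends only on $d$. Let $J$ be the largest size of a connected set of blocks that meets $\mathcal E$ and is at least half dirty, with $J=0$ if there is none. For $q$ small, a union bound gives $\P(J\ge j)\le C|\mathcal E|\mathrm e^{-j}$. Each block holds $d\ell^d$ edges, and we set $K=d\ell^dJ$.

Let $\gamma$ be as in the statement. Each connected component of the set of blocks meeting $\gamma$ has more than $J$ blocks. Hence at least $|\gamma|/(2d\ell^d)$ of these blocks are not dirty. By \eqref{eq:near}, each such block contains an edge of $\gamma$ within distance $R$ of an edge of $\Gamma$ of capacity at least $\eta_0$. One edge serves a bounded number of blocks, so \eqref{eq:area} follows.
\end{proof}

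From now on $S$, $\Gamma$ and $K$ are as in Proposition~\ref{prop:cut}. Taking $\gamma=\Gamma$ gives
\begin{equation}\label{eq:size}
|\Gamma|\le\Phi/\eta+K.
\end{equation}

\subsection{Lattice animals}

\begin{lma}\label{lem:animal}
For $n\ge n_0$ and $H\geq 1$,
\[
\E|\Gamma|+\E\sum_{e\in\Gamma}\log(1/U_e)\le C(N+\log H).
\]
Consequently $\mathcal W$, $\Var\Phi$ and $\sum_eI_e$ are all at most $C(N+\log H)$.
\end{lma}
\begin{proof}
The bound on $\E|\Gamma|$ follows from \eqref{eq:flat}, \eqref{eq:K} and \eqref{eq:size}. For a constant $b$, let
\[
Y=\max_\gamma\Big(\sum_{e\in\gamma}\log(1/U_e)-b|\gamma|\Big),
\]
the maximum being over nonempty connected $\gamma\subset\mathcal E$. Each edge has at most $6d$ neighbors, and $\E U_e^{-1/2}=2$. So for $b$ large,
\[
\E\mathrm e^{Y/2}\le|\mathcal E|\sum_{k\ge1}\big(12\mathrm ed\,\mathrm e^{-b/2}\big)^k\le|\mathcal E|.
\]
Thus $\E Y\le2\log|\mathcal E|$, and $\sum_{e\in\Gamma}\log(1/U_e)\le b|\Gamma|+Y$ gives the first claim. Since $t_e<D_e$ implies $e\in\Gamma$, the rest follows from Proposition~\ref{prop:ent} and \eqref{eq:I}.
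\end{proof}

\subsection{The height of the cut}
Dembin and Garban proved a deterministic height bound for two-valued capacities \cite{DG}. We use the same comparison with a cut capped at a given level, but our cap has to go around large capacities.

\begin{prop}\label{prop:height}
There is $h_1\ge1$ such that for $n\ge n_0$ and $n\le H\le n^{10d}$, with probability at least $1-n^{-2d}$, the heights of the edges of $\Gamma$ lie in an interval of length $h_1n$.
\end{prop}
\begin{proof}
Fix a large constant $b$ and put $q=\P(t_e>b)$. For a vertex set $A$, let $\mathcal C(A)$ consist of $A$ and the vertices of $B_n\times\Z$ joined to $A$ by edges of capacity above $b$. Suppose $|\mathcal C(A)|\ge s\ge2|A|$ for an integer $s$. Exploring outward from $A$, we then find at least $s/2$ such edges among the first $2ds$ that we examine. For $b$ large, the probability of this is at most $4^{ds}q^{s/2}\le\mathrm e^{-s}$.

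Each level has at most $(\mathrm eN/v)^v$ subsets of size $v$, and $v\log(\mathrm eN/v)\ge\log(\mathrm eN)$ for $1\le v\le N$. By a union bound, with probability at least $1-n^{-3d}$,
\begin{equation}\label{eq:heavy}
|\mathcal C(A)|\le C|A|\log\frac{\mathrm eN}{|A|}\quad\text{for all nonempty }A\subset B_n\times\{h\},\ 0\le h\le H.
\end{equation}
The $H$ flat cuts are independent, so $\P(\Phi>2N\E t_e)\le2^{-H}$. In view of \eqref{eq:K} and \eqref{eq:size}, we may therefore work on an event of probability at least $1-n^{-2d}$ on which \eqref{eq:heavy} holds and $|\Gamma|\le\bC_1N$. On this event we may also assume that $K$, and $|\mathcal C(\{x\})|$ for all $x\in B_n\times[0,H]$, are at most $L_0=\lceil C\log n\rceil$. Put $L=L_0+R+2$.

Let $y_h$ be the fraction of level $h$ that lies in $S$. Let $a^+(h)$ and $a^-(h)$ count the edges of $\Gamma$ of height above and below $h$, respectively. Looking along vertical lines gives
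\begin{equation}\label{eq:lines}
Ny_h\le a^+(h),\qquad N(1-y_h)\le a^-(h).
\end{equation}
With $\theta=1/(2d-2)$, we claim that for all $h\in\Z$,
\begin{equation}\label{eq:cap}
a^+(h+L)\le\bC_2Ny_h^{1-\theta},\qquad a^-(h-L)\le\bC_2N(1-y_h)^{1-\theta}.
\end{equation}

By symmetry it is enough to prove the first inequality. It is trivial if $h<0$ or $h>H-L_0$. Otherwise let $A$ be the part of $S$ at level $h$. The union of $\mathcal C(A)$ with the part of $S$ at or below level $h$ is a $[0,H]$-cut. Each of its boundary edges either belongs to $\Gamma$ and has height below $h$, or leaves $\mathcal C(A)$ and has capacity at most $b$. By minimality and \eqref{eq:heavy}, the part of $\Gamma$ above height $h$ has capacity at most
\[
2db|\mathcal C(A)|\le CNy_h^{1-\theta}.
\]
Let $\gamma$ be the union of those components of the part of $\Gamma$ above height $h+R$ that reach above $h+L$. Each of them is all of $\Gamma$ or contains an edge of height at most $h+R+1$, so each has more than $L_0$ edges. Now \eqref{eq:area} gives \eqref{eq:cap}.

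Write $\rho=(d-2)/(d-1)$. By Theorem~\ref{thm:iso}, level $h$ contains at least $c(N/n)\min\{y_h,1-y_h\}^\rho$ edges of $\Gamma$. So if $a^+(h)\le xN$ and $k\ge1$, there is $h'\in(h,h+k]$ with
\begin{equation}\label{eq:pigeon}
\min\{y_{h'},1-y_{h'}\}^\rho\le Cxn/k.
\end{equation}

Choose $h_*$ with $y_{h_*-1}>1/2\ge y_{h_*}$, and choose $\epsilon>0$ with $\bC_2\epsilon^{1-\theta}\le1/4$. By \eqref{eq:pigeon} with $x=\bC_1$, some $h'\in(h_*+L,h_*+L+Cn]$ has $\min\{y_{h'},1-y_{h'}\}\le\epsilon$. If $1-y_{h'}\le\epsilon$, then \eqref{eq:lines} and \eqref{eq:cap} give
\[
N/2\le a^-(h_*)\le a^-(h'-L)\le N/4,
\]
which is absurd. Hence $y_{h'}\le\epsilon$ and $a^+(h'+L)\le N/4$.

Now suppose that $a^+(h)\le xN$ with $x\le1/4$. By \eqref{eq:lines}, all higher levels have $y_{h'}\le1/4$. Apply \eqref{eq:pigeon} with $k=\lceil Cnx^\beta\rceil$, where
\[
\beta=1-\frac{\rho}{1-\theta}=\frac1{2d-3}.
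\]
If $C$ is large, we find a level with $\bC_2y_{h'}^{1-\theta}\le x/2$. Then \eqref{eq:cap} gives $a^+(h+k+L)\le xN/2$. After $\lceil\log_2N\rceil$ such halvings no edge remains, and the total rise is at most $Cn\sum_j2^{-\beta j}+C(\log n)^2\le Cn$. The same argument applies downward from $h_*-1$.
\end{proof}

\section{The mean flow}\label{sec:mean}

\subsection{Dependence on the height}
Enlarging the interval $[a,b]$ can only decrease $\Phi_n[a,b]$. Thus $\delta_n(H)=g_n(H)-g_n(H+1)$ is nonnegative.

\begin{lma}\label{lem:convex}
The sequence $\delta_n(H)$ is nonincreasing in $H$. In particular, for $1\le H'<H$,
\[
\delta_n(H)\le\frac{g_n(H')-g_n(H)}{H-H'}.
\]
\end{lma}
\begin{proof}
Let $H\ge2$. If $S_1$ is a $[0,H+1]$-cut and $S_2$ is a $[1,H]$-cut, then $S_1\cap S_2$ is a $[0,H]$-cut and $S_1\cup S_2$ is a $[1,H+1]$-cut. Checking one edge at a time gives the submodular inequality
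\[
t(\partial(S_1\cap S_2))+t(\partial(S_1\cup S_2))\le t(\partial S_1)+t(\partial S_2).
\]
Therefore $\Phi_n[0,H]+\Phi_n[1,H+1]\le\Phi_n[0,H+1]+\Phi_n[1,H]$. Taking expectations gives $\delta_n(H)\le\delta_n(H-1)$.
\end{proof}

We now fix $h_0=8h_1$.

\begin{lma}\label{lem:half}
For $n\ge n_0$ and $h_0n\le H\le n^{10d}$, we have $g_n(\lfloor H/2\rfloor)-g_n(H)\le C\sqrt N$.
\end{lma}
\begin{proof}
Put $H'=\lfloor H/2\rfloor$. Let $X$ be the minimum of $\Phi_n[a,a+H']$ over the multiples $a$ of $\lfloor H/4\rfloor$ in $[-H/4,H]$. There are at most seven of these flows. Each has mean $g_n(H')$ and, by Lemma~\ref{lem:animal}, variance at most $CN$. So $\E X\ge g_n(H')-C\sqrt N$.

On the event of Proposition~\ref{prop:height}, $S$ is an $[a,a+H']$-cut for one of these $a$, and hence $\Phi\ge X$. By \eqref{eq:flat}, $g_n(H)\ge\E X-\|X\|_2n^{-d}\ge\E X-C$.
\end{proof}

\subsection{Dependence on the base}
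The following estimate rests on the reflection argument of Kesten \cite{Kes} and Zhang \cite{Zha}. We give a proof that needs only two moments.

\begin{prop}\label{prop:reflect}
If $n_0\le m\le n$ and $\log H\le m^{1/8}$, then
\[
-C\frac mn\le\frac{g_n(H)}{n^{d-1}}-\frac{g_m(H)}{m^{d-1}}\le C\Big(m^{-1/4}+\frac mn\Big).
\]
\end{prop}
\begin{proof}
A cut of a cylinder restricts to a cut over any smaller base. Hence $g_n(H)\ge\lfloor n/m\rfloor^{d-1}g_m(H)$, and the lower bound follows from \eqref{eq:flat}.

For the upper bound, put $N_m=m^{d-1}$, $r=\lfloor m^{2/3}\rfloor$ and $k=(1+2\E t_e/\eta)N_m$. Let $\Sigma$ be the capacity of the lowest flat cut of $B_m\times[0,H]$, and let $\Gamma$ and $K$ refer to this cylinder. The event
\[
\mathcal A=\{\Sigma\le2N_m\E t_e,\ K\le N_m\}
\]
has probability at least $1-C/N_m$, by Chebyshev's inequality and \eqref{eq:K}. On $\mathcal A$ we have $|\Gamma|\le k$.

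Let $B^j=\{j+1,\dots,m-j\}^{d-1}$ and $O^j=B^j\setminus B^{j+1}$. A \emph{pattern} is a pair $\tau=(j,T)$, with $0\le j<r$ and $T\subset O^j\times\Z$, that has two properties:
\begin{enumerate}
\item At most $k/r$ vertical edges have exactly one endpoint in $T$.
\item Some $[0,H]$-cut of $B^j\times\Z$ with at most $k$ boundary edges meets $O^j\times\Z$ exactly in $T$.
\end{enumerate}
Let $W_\tau$ be the least capacity of a cut as in property 2. The edges in property 1 determine $T$, so the number $P$ of patterns is at most $r(N_mH+1)^{k/r}$.

The rims $O^j$ are disjoint. So on $\mathcal A$, the minimal cut restricts to a pattern for some $j$, and $\min_\tau W_\tau\le\Phi(m,H)$. The flat cut also gives a pattern, so $\min_\tau W_\tau\le\Sigma$ always. By the Cauchy-Schwarz inequality,
\[
\E\min_\tau W_\tau\le g_m(H)+C\sqrt{N_m}.
\]

Fix a minimizer for $W_\tau$. Resampling $t_e$ can increase $W_\tau$ only if $e$ is on the boundary of this minimizer, and then by at most the new capacity. Theorem~\ref{thm:blm} therefore applies with $v=k\E t_e^2$, and gives
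\[
\E\max_\tau(\E W_\tau-W_\tau)\le2\sqrt{v\log P}\le CN_m\sqrt{\log(mH)/r}\le CN_mm^{-1/4}.
\]
So some deterministic pattern $\tau=(j,T)$ satisfies $\E W_\tau\le g_m(H)+CN_mm^{-1/4}$.

Tile $\Z^{d-1}$ by repeatedly reflecting $B^j$ in the hyperplanes half a step outside its faces. Over each tile, choose an optimal cut for the corresponding reflection of $\tau$. Its expected capacity is $\E W_\tau$. Neighboring vertices over different tiles are mirror images of each other and lie over the rims, so they are on the same side. The union of these cuts thus has no boundary edge between tiles. Restricting it to a translate of $B_n$ gives
\[
g_n(H)\le\Big\lceil\frac n{m-2j}\Big\rceil^{d-1}\big(g_m(H)+CN_mm^{-1/4}\big).
\]
Since $j\le m^{2/3}$, the upper bound follows from \eqref{eq:flat}.
\end{proof}

\begin{prop}\label{prop:delta}
Let $n\ge n_0$ and $H\le n^{10d}$. If $H\ge h_0n$, or if $d=3$ and $H\ge n^{9/10}$, then
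\[
\delta_n(H)\le C\sqrt N\,n^{-1/15}.
\]
\end{prop}
\begin{proof}
For $H\ge h_0n$, Lemmas~\ref{lem:convex} and~\ref{lem:half} give $\delta_n(H)\le C\sqrt N/H$.

Now let $d=3$ and $n^{9/10}\le H<h_0n$. Put $H'=\lfloor H/2\rfloor$ and $m=\lfloor H^{4/5}\rfloor$. For large $n$, Lemma~\ref{lem:half} applies with $m$ in place of $n$, and Proposition~\ref{prop:reflect} applies at both heights $H$ and $H'$. Hence
\[
g_n(H')-g_n(H)\le Cn^2\Big(\frac1m+m^{-1/4}+\frac mn\Big)\le Cn^2H^{-1/5}.
\]
By Lemma~\ref{lem:convex}, $\delta_n(H)\le Cn^2H^{-6/5}\le Cn^{1-2/25}$. This suffices, since $\sqrt N=n$.
\end{proof}

\section{Bound on the influences}\label{sec:inf}

\subsection{Vertical shifts}
Let $\mathbf u$ be the vertical unit vector. We regard $I=(I_e)$ as a vector indexed by all edges of $B_n\times\Z$. For an integer $M\ge1$, set
\[
\bar I_e=\frac1M\sum_{j=0}^{M-1}I_{e-j\mathbf u}.
\]
The proof of the next lemma is a form of the level-one inequality \cite{Tal}.

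\begin{lma}\label{lem:shift}
For $n,H\ge2$,
\[
\|I-\bar I\|_{\ell^2}\le CM\big(\delta_n(H)\log(nH)+H^{-2}\big).
\]
\end{lma}
\begin{proof}
The variables
\[
X=\Phi_n[0,H]-\Phi_n[0,H+1],\qquad X'=\Phi_n[1,H+1]-\Phi_n[0,H+1]
\]
are nonnegative. Both have mean $\delta_n(H)$ and $L^2$ norm at most $CN$. By \eqref{eq:I} and translation invariance,
\[
I_e-I_{e-\mathbf u}=2\E[(X-X')(2U_e-1)].
\]
Let $(w_e)$ be a finitely supported unit vector, and put $Z=\sum_ew_e(2U_e-1)$. Then $\E Z^4\le3$, and $\P(|Z|>\lambda)\le2\mathrm e^{-\lambda^2/2}$ by Hoeffding's inequality. Since $X\ge0$,
\[
|\E XZ|\le\lambda\E X+\|X\|_2\|Z\|_4\P(|Z|>\lambda)^{1/4}\le\lambda\delta_n(H)+CN\mathrm e^{-\lambda^2/8}.
\]
The same holds for $X'$. With $\lambda=\log(nH)$, the last term is at most $CH^{-2}$. Taking the supremum over $w$ bounds the $\ell^2$ distance between $I$ and its shift by $\mathbf u$. The triangle inequality finishes the proof.
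\end{proof}

\subsection{Cliffs}
A \emph{column} is a set of edges of the form $\{e+j\mathbf u:j\in\Z\}$.

\begin{lma}\label{lem:cliff}
Let $n_0\le m\le\sqrt n$ and $\log(nH)\le m^{1/8}$. If $\mathcal D$ is a deterministic union of $q$ columns, then
\[
\E|\Gamma\cap\mathcal D|\le C\big(Nm^{-1/4}+qm^{d-1}\big).
\]
\end{lma}
\begin{proof}
Place $\lfloor n/m\rfloor^{d-1}$ disjoint translates of $B_m$ in $B_n$. Discard those whose cylinder is within distance $m$ of $\mathcal D$; there are at most $Cq$ of them. Let $\mathcal K$ be the set of edges of the cylinders over the remaining boxes. Inside each of these, $\Gamma$ is the boundary of a cut. So by Proposition~\ref{prop:reflect} and \eqref{eq:flat},
\[
\E\,t(\Gamma\setminus\mathcal K)\le g_n(H)-\big(\lfloor n/m\rfloor^{d-1}-Cq\big)g_m(H)\le C\big(Nm^{-1/4}+qm^{d-1}\big).
\]

Let $\gamma$ be the union of those components of $\{e\in\Gamma:\operatorname{dist}(e,\mathcal K)>R\}$ that meet $\mathcal D$. Then $\gamma$ contains $\Gamma\cap\mathcal D$. Since $\Gamma$ is connected, each of these components is all of $\Gamma$ or comes within distance $R+1$ of $\mathcal K$. In either case it has at least $m/2$ edges. On the event $\{K<m/2\}$, \eqref{eq:area} therefore gives $\eta|\Gamma\cap\mathcal D|\le t(\Gamma\setminus\mathcal K)$. By \eqref{eq:K}, the complementary event contributes at most $C|\mathcal E|^2\mathrm e^{-cm/2}\le C$ to the expectation.
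\end{proof}

\subsection{The sum of squared influences}

\begin{thm}\label{thm:inf}
Let $n\ge n_0$, and let $H$ be as in Theorem~\ref{thm:main}. With $\kappa=1/(320d)$,
\[
\sum_eI_e^2\le
\begin{cases}
CNn^{-\kappa}&\text{if }H\le n^{10d},\\
CH^{-1/4}&\text{if }H>n^{10d}.
\end{cases}
\]
\end{thm}
\begin{proof}
Suppose first that $H>n^{10d}$, and take $M=\lfloor\sqrt H\rfloor$. Then $N\le H^{1/10}$, so $\|I\|_{\ell^1}\le CH^{1/10}$ by Lemma~\ref{lem:animal}. Therefore
\[
\|\bar I\|_{\ell^2}^2\le\|\bar I\|_{\ell^\infty}\|\bar I\|_{\ell^1}\le\|I\|_{\ell^1}^2/M\le CH^{-3/10}.
\]
Lemma~\ref{lem:convex} with $H'=1$ gives $\delta_n(H)\le CN/H$. By Lemma~\ref{lem:shift}, $\|I-\bar I\|_{\ell^2}\le CH^{-1/3}$. This proves the second bound.

Now let $H\le n^{10d}$, and take $M=\lfloor n^{1/40}\rfloor$. Proposition~\ref{prop:delta} and Lemma~\ref{lem:shift} give
\[
\|I-\bar I\|_{\ell^2}\le C\sqrt N\,n^{-1/30}.
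\]
Let $\mathcal D$ be the union of the columns whose total influence exceeds $\sqrt M$. Since $\|I\|_{\ell^1}\le CN$, there are at most $CN/\sqrt M$ such columns. Outside $\mathcal D$ we have $\bar I_e\le M^{-1/2}$, so
\[
\sum_{e\notin\mathcal D}\bar I_e^2\le CNM^{-1/2}.
\]
Averaging preserves column sums, and $I_e\le C\P(e\in\Gamma)$ by \eqref{eq:I}. Applying Lemma~\ref{lem:cliff} with $m=\lfloor M^{1/(2d)}\rfloor$, we obtain
\[
\sum_{e\in\mathcal D}\bar I_e^2\le C\sum_{e\in\mathcal D}I_e\le C\E|\Gamma\cap\mathcal D|\le CNm^{-1/4}\le CNn^{-\kappa}.
\]
The last three displays give the first bound.
\end{proof}

\section{Superconcentration for general distributions}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $n<n_0$, \eqref{eq:flat} bounds the variance by a constant. Let $n\ge n_0$, and suppose that $\Phi$ is nonconstant. By Proposition~\ref{prop:ent} and Lemma~\ref{lem:animal},
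\begin{equation}\label{eq:final}
\Var\Phi\,\log\frac{\Var\Phi}{\sum_eI_e^2}\le C(N+\log H).
\end{equation}

Let $H\le n^{10d}$. Either $\Var\Phi\le Nn^{-\kappa/2}$, or Theorem~\ref{thm:inf} shows that the logarithm in \eqref{eq:final} is at least $(\kappa/4)\log n$. In both cases $\Var\Phi\le CN/\log n\le CN/\log H$.

Let $H>n^{10d}$. Either $\Var\Phi\le1$, or the logarithm is at least $\frac18\log H$. In both cases $\Var\Phi\le C(1+N/\log H)$. \qed

\subsection{Proof of Corollary~\ref{cor:chaos}}
The passage from superconcentration to chaos is due to S. Chatterjee \cite{Cha}. For resampled weights see \cite{ADS,DG}, whose approach we follow. A superscript $\epsilon$ marks quantities computed after resampling. Define
\[
\psi(D,D')=\Cov\big(\min\{t_e,D\},\min\{t_e,D'\}\big).
\]
Writing the covariance with two independent copies of $t_e$ shows that $\psi$ is nonnegative and nondecreasing in each argument. Let $\Phi=\sum_{A\subset\mathcal E}\Phi_A$ be the orthogonal Hoeffding decomposition. By \eqref{eq:De},
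\[
\sum_e\E\psi(D_e,D_e^\epsilon)=\sum_{A\ne\emptyset}|A|(1-\epsilon)^{|A|-1}\E\Phi_A^2\le\frac{\Var\Phi}{\epsilon}.
\]

Fix $s\in(0,1)$ and put $x=Q(s)$. Since $\mu$ has no atoms, $\psi(x,x)>0$. If $e\in\Gamma\cap\Gamma^\epsilon$ and $U_e,U_e^\epsilon\ge s$, then $D_e,D_e^\epsilon\ge x$. By Lemma~\ref{lem:animal} and $\log H\le N$, the expected number of $e\in\Gamma$ with $U_e<s$ is at most $CN/\log(1/s)$, and the same holds for $\Gamma^\epsilon$. Theorem~\ref{thm:main} now gives
\[
\frac{\E|\Gamma\cap\Gamma^\epsilon|}{N}\le\frac{C}{\psi(x,x)\,\epsilon\log H}+\frac C{\log(1/s)}.
\]
Let $n\to\infty$ and then $s\to0$. \qed

\end{document}
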